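\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,float,caption}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Convergence of the multiplicative algorithm for optimal designs with a singular moment matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicative algorithm is a standard method for computing optimal
experimental designs. Its convergence theory requires the moment matrix to stay
nonsingular in the limit. This can fail as soon as only some of the parameters
are of interest, as with $c$- and $D_s$-optimality. We remove the requirement.
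For every Kiefer criterion $\phi_p$, $0\le p<\infty$, and every system of
parameters of interest, we prove that the algorithm with power
$\lambda\le\min(1/2,1/p)$ converges to the optimum, provided only that no weight
becomes exactly zero. Damped versions converge from every positive starting
design. We also find the exact range of powers for which the algorithm is
monotonic when $p>1$. The derivatives of the criterion converge as well, so users
can rely on the usual stopping rule even when the optimal design is singular.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\theta\in\R^m$ be an unknown parameter and suppose that $n$ experiments are
available. A run of the $i$th experiment gives a scalar or vector response with
mean $X_i\theta$ and identity covariance matrix, where $X_i$ is known. Put
$A_i=X_i^TX_i$ and assume that $\sum_iA_i$ is nonsingular. A \emph{design} is a
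probability vector $w=(w_1,\dots,w_n)$, and its \emph{moment matrix} is
$M(w)=\sum_iw_iA_i$. The quantity of interest is $K^T\theta$, where $K$ is an
$m\times s$ matrix of rank $s$. Its \emph{information matrix} is
\begin{equation}
\label{eq:info}
C(w)=\min_{L\in\mathcal L}L^TM(w)L,\qquad
\mathcal L=\{L\in\R^{m\times s}:K^TL=I_s\},
\end{equation}
where the minimum is in the Loewner order \citep[Chapter 3]{pukelsheim}. If $M(w)$
is nonsingular, then $C(w)$ is the inverse of the covariance matrix
$V(w)=K^TM(w)^{-1}K$. For $0\le p<\infty$, the criterion of \citet{kiefer} is
\[
\phi(C)=\phi_p(C)=\left(s^{-1}\tr C^{-p}\right)^{-1/p}\quad(p>0),\qquad
\phi_0(C)=(\det C)^{1/s},
\]
with $\phi(C)=0$ for singular $C$. A design is \emph{optimal} if it attains
$\phi^*=\sup_w\phi(C(w))$. The case $p=0$ covers $D$- and $D_s$-optimality, the
case $p=1$ covers $A$-optimality and the other linear criteria, and $s=1$ is
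$c$-optimality.

Optimal designs are rarely available in closed form. \citet{stt} proposed to
compute them by repeatedly rescaling the weights. For a positive vector $w$, define
the \emph{sensitivities}
\begin{equation}
\label{eq:sens}
\delta_i(w)=\frac{\partial}{\partial w_i}\log\phi(C(w))
=\frac{\tr\left(V^{p-1}K^TM^{-1}A_iM^{-1}K\right)}{\tr V^p},
\end{equation}
where $M=M(w)$ and $V=V(w)$. They are nonnegative, and $\sum_iw_i\delta_i(w)=1$.
Given a power $\lambda>0$, the algorithm passes from $w^k$ to $w^{k+1}$ in two
steps. (A superscript $k$ always counts iterations.)

\begin{algorithm}[H]
\caption*{{\bf The multiplicative algorithm:}}
\begin{algorithmic}[1]
\STATE Compute $\delta_i^k=\delta_i(w^k)$ for $i=1,\dots,n$.
\STATE Set $w_i^{k+1}=w_i^k(\delta_i^k)^\lambda\big/\sum_jw_j^k(\delta_j^k)^\lambda$.
\end{algorithmic}
\end{algorithm}

One stops when $\max_i\delta_i^k$ is close to $1$, since $1/\max_i\delta_i^k$ is
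a lower bound for the efficiency of $w^k$. Users therefore need to know that the
criterion tends to $\phi^*$ and that this stopping rule will eventually be met.

\citet{titterington} proved that the algorithm is monotonic for $D$-optimality
with $\lambda=1$. \citet{fellman} and \citet{torsney} treated linear criteria
with $\lambda=1/2$, and Torsney suggested the power $1/(1+p)$ for general $p$. The
closest earlier work is \citet{yu}. He proved monotonicity for $0<\lambda\le1$ and
a class of criteria that contains $\phi_p$ for $0\le p\le1$; see also
\citet{zhao}. He proved global convergence under further assumptions, one of which
keeps the moment matrix nonsingular in the limit. That assumption is automatic when
$s=m$. When $s<m$, however, the optimal moment matrix is often singular
\citep{silvey}, and so are many suboptimal designs at which the algorithm might
stall. Rates of convergence are known for $D$-optimality with $s=m$
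\citep{cohen,chu}. \citet{straszak} analyzed a damped reweighting scheme with very
small steps for $\ell_1$ minimization, which by the theorem of \citet{elfving} is
the $c$-optimal problem for scalar responses. We know of no convergence theorem
for the multiplicative algorithm that allows a singular limit, and of no proof
that Torsney's power is monotonic when $p>1$.

In this paper we settle both questions. For $p>1$ the algorithm is monotonic for
all data exactly when $\lambda\le1/p$, and this range contains Torsney's power.
For every $p$, every $K$ and every $\lambda\le\min(1/2,1/p)$, it converges to the
optimum as long as no weight becomes exactly zero. No condition is placed on the
rank of the limit or on the uniqueness of the optimal design. Thus the standard
power $1/2$ is covered for all linear criteria, and Torsney's power is covered for
all $p\ge1$. If any positive constant is added to the multipliers, convergence
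holds from every positive start and for every $\lambda\le\min(1,1/p)$.

Our method comes from a different subject. To prove geometric ergodicity of the
P\'olya-Gamma Gibbs sampler, \citet[Lemma 3]{wangroy} needed a weighted least
squares inequality that is strict uniformly in the weights. They normalized the
weights, followed the weighted projection to the boundary of the weight set, and
argued that strictness survives in the limit. We apply this device to the gain
made by one iteration. The limiting projection depends on the relative speeds at
which the weights vanish, so we keep track of all their ratios and obtain one
strict inequality for each order of magnitude.

The remaining sections are arranged as follows. Section~\ref{sec:alg} rewrites
the algorithm in terms of least squares and shows what can go wrong at a singular
design. Section~\ref{sec:conv} states and proves the two theorems, and
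Section~\ref{sec:summary} lists what remains open. The supporting results,
including the analysis at the boundary, are in the appendix.

\section{The multiplicative algorithm}
\label{sec:alg}

For positive $w$ put $L(w)=M(w)^{-1}KC(w)$. Then $L=L(w)$ belongs to $\mathcal L$
and satisfies $M(w)L=KC$ with $C=C(w)$. For any design $w$, any $L\in\mathcal L$
and any $C$ with $M(w)L=KC$, expanding the square gives
\begin{equation}
\label{eq:gm}
\tilde L^TM(w)\tilde L=C+(\tilde L-L)^TM(w)(\tilde L-L)
\quad\text{for all }\tilde L\in\mathcal L .
\end{equation}
Hence $L(w)$ attains the minimum in \eqref{eq:info}. In particular, for every
positive definite $G$ it solves the weighted least squares problem
\begin{equation}
\label{eq:wls}
\min_{L\in\mathcal L}\ \sum_iw_i\|X_iLG^{1/2}\|^2,
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. With $G(C)=C^{-p-1}/\tr C^{-p}$, formula
\eqref{eq:sens} becomes
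\begin{equation}
\label{eq:sens2}
\delta_i(w)=\tr\left(G(C)L^TA_iL\right)=\|X_iLG(C)^{1/2}\|^2,
\qquad C=C(w),\ L=L(w).
\end{equation}
Let $\tilde w$ be any design. By \eqref{eq:info} and Proposition~\ref{prop:known}
in \ref{app:known},
\[
\phi(C(\tilde w))\le\phi(C)\tr\left(G(C)C(\tilde w)\right)
\le\phi(C)\sum_i\tilde w_i\delta_i(w).
\]
This gives the familiar efficiency bound
\begin{equation}
\label{eq:eff}
\phi^*\le\phi(C(w))\max_i\delta_i(w).
\end{equation}

The usual convergence proof uses the continuity of $\delta_i$ at the limiting
design. At a singular design this continuity is lost, and the conclusion can be
false. Take $K=(1,0)^T$ and
\[
X_1=(1,0),\qquad X_2=(2,1),\qquad X_3=(-2,1),
\]
and put $z=w_2/(w_2+w_3)$. Then
\[
C(w)=w_1+16z(1-z)(w_2+w_3),\qquad
\delta(w)\propto\left(1,\ 16(1-z)^2,\ 16z^2\right).
\]
The sensitivities have no limit as $w\to(1,0,0)$. With $\lambda=1$, an iteration
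replaces $z$ by $1-z$ and multiplies $(w_2+w_3)/w_1$ by $16z(1-z)$. So for the
open set of starting designs with $16z(1-z)<1$, the criterion increases at every
step and $w^k\to(1,0,0)$. This limit has information $1$, whereas $(0,1/2,1/2)$
has information $4$. The weights $w_2$ and $w_3$ take turns in being favored, and
both die out. A convergence proof has to exclude oscillations of this kind among
the vanishing weights.

We study the slightly more general update
\begin{equation}
\label{eq:update}
w_i^{k+1}=\frac{w_i^ka_i^k}{\sum_jw_j^ka_j^k},\qquad
a_i^k=f(\delta_i^k)+\varepsilon_k,
\end{equation}
where $\varepsilon_k\ge0$ and $\varepsilon_k\to0$. The algorithm of
Section~\ref{sec:intro} has $f(y)=y^\lambda$ and $\varepsilon_k=0$. Let
$q=\max(1,p)$. We use two conditions on $f:[0,\infty)\to[0,\infty)$.
\begin{enumerate}
\item[(C1)] $f$ is continuous and strictly increasing, and $y/f(y)^q$ is
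nondecreasing on $(0,\infty)$.
\item[(C2)] $y/f(y)$ is strictly increasing on $(0,\infty)$, and
$\liminf_{y\downarrow0}f(y)/\sqrt y>0$.
\end{enumerate}
The function $y^\lambda$ satisfies (C1) if $\lambda\le1/q$ and (C2) if
$\lambda\le1/2$. The damped function $\kappa+y^\lambda$ satisfies both whenever
$\kappa>0$ and $\lambda\le1/q$. If $f$ satisfies (C1), so does $f+\varepsilon$ for
every $\varepsilon\ge0$.

\section{Convergence of the multiplicative algorithm}
\label{sec:conv}

Write $C_k=C(w^k)$ and $L_k=L(w^k)$. We say that \emph{the weights remain
positive} if $w_i^k>0$ for all $i$ and all $k\ge0$. The first theorem concerns
monotonicity. For $p\le1$ and $f(y)=y^\lambda$ it is due to \citet{yu}.

\begin{theorem}
\label{thm:mono}
If $f$ satisfies (C1) and the weights remain positive, then $\phi(C_k)$ is
nondecreasing.
\end{theorem}

\begin{remark}
For $p>1$ the range $\lambda\le1/p$ cannot be enlarged. Take $K=I_2$,
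$A_1=\diag(1,0)$, $A_2=\diag(0,1/b)$ and $w^0=(1/2,1/2)$. Then
$V(w^0)=\diag(2,2b)$ and $\delta_2^0/\delta_1^0=b^p$, so the second diagonal entry
of $V(w^1)$ exceeds $b^{1-p\lambda}$. If $p\lambda>1$ and $b\to0$, then
$\phi(C_1)\to0$ while $\phi(C_0)$ stays away from zero.
\end{remark}

The second theorem is our main result.

\begin{theorem}
\label{thm:main}
If $f$ satisfies (C1) and (C2) and the weights remain positive, then the following
statements hold.
\begin{enumerate}
\item[(i)] $\phi(C_k)\uparrow\phi^*$, the matrices $C_k$ converge to the unique
optimal information matrix $C_*$, and every limit point of $w^k$ is an optimal
design.
\item[(ii)] $L_k$ converges to a matrix $L_*$ that does not depend on $w^0$, $f$
or $(\varepsilon_k)$. The sensitivities converge to limits $\delta_i^*$, and
$\max_i\delta_i^*=1$.
\item[(iii)] $w_i^{k+1}/w_i^k\to f(\delta_i^*)/f(1)$ for every $i$.
\end{enumerate}
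\end{theorem}

\begin{remark}
By (ii), the rule that stops when $\max_i\delta_i^k\le1+\eta$ terminates for every
$\eta>0$. This does not follow from (i): in the example of
Section~\ref{sec:alg} the sensitivities are not even approximately determined by
the limiting design. By (iii), the weight of every point with $\delta_i^*<1$
vanishes at least geometrically.
\end{remark}

\begin{remark}
\label{rem:zero}
Starting from a positive design, the weights remain positive automatically if
$f(0)>0$. For $f(y)=y^\lambda$ it is enough to take $\varepsilon_k=2^{-k}$ at any
iteration where some $\delta_i^k$ is exactly zero, and $\varepsilon_k=0$ otherwise.
Without this safeguard, \ref{app:zero} shows that positivity holds for almost every
start, apart from finitely many powers. The hypothesis cannot be omitted. Take
$K=(1,0)^T$, $X_1=(0,4)$, $X_2=(1,1)$, $X_3=(2,-1)$ and $w^0=(1/4,1/2,1/4)$. Then
$L_0=(1,0)^T$ and $\delta_1^0=0$, so the first point is lost. Every design on the
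other two points has information at most $9/4$, as $L=(1,1/2)^T$ in
\eqref{eq:info} shows. But $(1/5,0,4/5)$ has information $64/25$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
By Lemma~\ref{lem:compare} in \ref{app:ineq}, applied to $w^k$ and $w^{k+1}$,
\begin{equation}
\label{eq:gain}
\left(\frac{\phi(C_k)}{\phi(C_{k+1})}\right)^q
\le\Big(\sum_iw_i^ka_i^k\Big)^q\sum_i\frac{w_i^k\delta_i^k}{(a_i^k)^q}.
\end{equation}
By Lemma~\ref{lem:cheb}, applied to $f+\varepsilon_k$, the right side is at most
$\sum_iw_i^k\delta_i^k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $C_k$ converges, without yet knowing that its limit is optimal.
This turns \eqref{eq:update} into a reweighting scheme for one fixed least squares
problem, to which Proposition~\ref{prop:core} in \ref{app:wls} applies.

The map $L\mapsto(X_1L,\dots,X_nL)$ is injective, because $\sum_iA_i$ is
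nonsingular. So \eqref{eq:wls} with $G=I_s$ and Lemma~\ref{lem:limit}(a) show that
$L_k$ is bounded. Hence $C_k=L_k^TM(w^k)L_k$ is bounded. By
Theorem~\ref{thm:mono}, $\phi(C_k)$ increases to a positive finite limit. Since
$\phi$ is continuous and vanishes at singular matrices, all limit points of $C_k$
are positive definite. By \eqref{eq:sens2} the $\delta_i^k$ are bounded.

Let $(w,L)$ be the limit of $(w^k,L_k)$ along a subsequence. Along it, $C_k$ tends
to $C=L^TM(w)L$ and $\delta_i^k$ tends to $\delta_i=\tr(G(C)L^TA_iL)$, with
$\sum_iw_i\delta_i=1$. Passing to the limit in $M(w^k)L_k=KC_k$ and using
\eqref{eq:gm}, we get
\begin{equation}
\label{eq:climit}
C=C(w).
\end{equation}
Let $g(y)=y/f(y)^q$, extended continuously to $y=0$. In \eqref{eq:gain} the left
side tends to $1$, and $\delta_i^k/(a_i^k)^q\le g(\delta_i^k)$. Therefore
\[
\sum_iw_i\delta_i=1\le\Big(\sum_iw_if(\delta_i)\Big)^q\sum_iw_ig(\delta_i).
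\]
By the equality case of Lemma~\ref{lem:cheb},
\begin{equation}
\label{eq:flat}
\delta_i=1\quad\text{whenever }w_i>0.
\end{equation}
It follows from \eqref{eq:update} that $w^{k+1}\to w$ along the same subsequence.
Applying \eqref{eq:climit} to the limit points of $(w^{k+1},L_{k+1})$ gives
$C_{k+1}\to C(w)$ along it too. As the subsequence was arbitrary,
$C_{k+1}-C_k\to0$.

Now let $(\tilde w,\tilde L)$ be another limit point such that $\tilde w$ has the
same support as $w$, and put $\tilde C=C(\tilde w)$. By \eqref{eq:info} and
\eqref{eq:flat},
\[
\tr\big(G(C)\tilde C\big)\le\tr\big(G(C)L^TM(\tilde w)L\big)
=\sum_i\tilde w_i\delta_i=1 .
\]
If $\tilde C\ne C$, Proposition~\ref{prop:known}(b) gives
$\phi(\tilde C)<\phi(C)$, and by symmetry $\phi(C)<\phi(\tilde C)$. So
$\tilde C=C$. Thus the bounded sequence $C_k$ has finitely many limit points. Its
increments tend to zero, so it converges to a positive definite matrix $C_*$.

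Put $G_*=G(C_*)$ and define the affine space
\[
U=\left\{\big(X_1LG_*^{1/2},\dots,X_nLG_*^{1/2}\big):L\in\mathcal L\right\}.
\]
By \eqref{eq:wls}, the point $u^k$ with components $u_i^k=X_iL_kG_*^{1/2}$
minimizes $\sum_iw_i^k\|u_i\|^2$ over $U$. The positive definite matrices $G(C_k)$
converge to $G_*$. So \eqref{eq:sens2} shows that $\delta_i^k-\|u_i^k\|^2\to0$, and
that $\delta_i^k$ is at least a fixed positive multiple of $\|u_i^k\|^2$. By (C1)
and (C2), $f$ is uniformly continuous on bounded intervals and is bounded below
there by a positive multiple of $\sqrt y$. Hence, for some $\gamma>0$,
\[
a_i^k-f(\|u_i^k\|^2)\to0\qquad\text{and}\qquad a_i^k\ge\gamma\|u_i^k\|.
\]
By Proposition~\ref{prop:core}, $u^k$ converges to the strict point $u^*$ of $U$.
Consequently $L_k$ converges to a matrix $L_*$, and
$\delta_i^k\to\delta_i^*=\|u_i^*\|^2$.

Let $i$ maximize $\delta_i^*$. If $\delta_j^*<\delta_i^*$, then
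$a_j^k/a_i^k\to f(\delta_j^*)/f(\delta_i^*)<1$, so $w_j^k\to0$. Therefore
\[
1=\lim_k\sum_jw_j^k\delta_j^k=\max_j\delta_j^* .
\]
Now \eqref{eq:eff} gives $\phi(C_*)=\phi^*$, and \eqref{eq:climit} shows that every
limit point of $w^k$ is optimal. If $\tilde w$ is any optimal design, then
$\tr(G_*C(\tilde w))\le\sum_j\tilde w_j\delta_j^*\le1$, so $C(\tilde w)=C_*$ by
Proposition~\ref{prop:known}(b). Thus $C_*$, $U$, $u^*$ and $L_*$ depend only on
the design problem. This proves (i) and (ii). Finally
$\sum_jw_j^ka_j^k\to f(1)$, which gives (iii).
\end{proof}

\section{Summary}
\label{sec:summary}

We have shown that a singular moment matrix is no obstacle to the convergence of
the multiplicative algorithm. For $p\ge2$, every power that is monotonic for all
data also gives convergence, as long as no weight vanishes. For $p<2$ the same is
true of all powers up to $1/2$, and of all powers up to $\min(1,1/p)$ after an
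arbitrarily small damping. In each case the stopping rule terminates, and the
algorithm produces a matrix $L_*$ that certifies optimality.

Three questions are left open. The undamped power $\lambda=1$ can fail, as
Section~\ref{sec:alg} shows, but we have not decided the remaining undamped powers
in $(1/2,1/q]$. The lower bound on $f$ in (C2), which excludes them, is used only
in Step 4 of the proof of Proposition~\ref{prop:core}. Next, the finitely many
powers excluded in \ref{app:zero} may include $1/2$, so for that power we rely on
the positivity hypothesis or on the safeguard of Remark~\ref{rem:zero}. Finally,
our argument uses compactness and gives no bound on the number of iterations.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Known facts about Kiefer's criteria}
\label{app:known}

We use the following standard properties of matrix means; see
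\citet[Chapter 6]{pukelsheim}.

\begin{proposition}
\label{prop:known}
On the nonnegative definite $s\times s$ matrices, $\phi$ is continuous, concave,
homogeneous of degree one and nondecreasing in the Loewner order. Let $C$ and $V$
be positive definite.
\begin{enumerate}
\item[(a)] $\phi(\tilde C)\le\phi(C)\tr(G(C)\tilde C)$ for every nonnegative
definite $\tilde C$.
\item[(b)] If $\tilde C\ne C$ is positive definite and $\tr(G(C)\tilde C)\le1$,
then $\phi(\tilde C)<\phi(C)$.
\item[(c)] The function $\Psi(V)=1/\phi(V^{-1})$ is nondecreasing. If
$0\le p\le1$, then $\Psi(\tilde V)\le\Psi(V)\tr(V^{p-1}\tilde V)/\tr V^p$ for every
positive definite $\tilde V$.
\end{enumerate}
\end{proposition}

Parts (a) and (c) are the tangent inequalities of concave homogeneous functions.
Part (b) holds because $\log\det C$ (for $p=0$) and $-\tr C^{-p}$ (for $p>0$) are
strictly concave, their gradients are positive multiples of $G(C)$, and
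$\tr(G(C)C)=1$.

We also use the inequality of \citet{lieb}; see also \citet{araki}. For
nonnegative definite $Y_1,Y_2$ and $p\ge1$,
\begin{equation}
\label{eq:lt}
\tr\big[(Y_1^{1/2}Y_2Y_1^{1/2})^p\big]\le\tr\left(Y_1^pY_2^p\right).
\end{equation}

\subsection{Two useful inequalities}
\label{app:ineq}

\begin{lemma}
\label{lem:cheb}
Let $f$ satisfy (C1) for some $q\ge1$, and let $g(y)=y/f(y)^q$, extended
continuously to $y=0$. For a probability vector $\omega$ and numbers $y_i\ge0$,
\[
\Big(\sum_i\omega_if(y_i)\Big)^q\sum_i\omega_ig(y_i)\le\sum_i\omega_iy_i .
\]
If $y/f(y)$ is strictly increasing, equality holds only if $y_i$ is constant on the
support of $\omega$.
\end{lemma}

\begin{proof}
Write $f_i=f(y_i)$ and $g_i=g(y_i)$, so that $f_i^qg_i=y_i$. Jensen's inequality
gives $(\sum_i\omega_if_i)^q\le\sum_i\omega_if_i^q$. Also
\[
\sum_i\omega_iy_i-\sum_i\omega_if_i^q\sum_j\omega_jg_j
=\frac12\sum_{i,j}\omega_i\omega_j(f_i^q-f_j^q)(g_i-g_j)\ge0 .
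\]
Suppose that $y_i$ is not constant on the support. If $q>1$, Jensen's inequality is
strict and $\sum_i\omega_ig_i>0$. If $q=1$, both $f$ and $g$ are strictly
increasing, so the double sum is positive.
\end{proof}

For $p\le1$ the next lemma is essentially the argument of \citet{yu}. The case
$p>1$ needs \eqref{eq:lt} in place of concavity.

\begin{lemma}
\label{lem:compare}
For positive vectors $w$ and $w'$, not necessarily normalized,
\[
\left(\frac{\phi(C(w))}{\phi(C(w'))}\right)^q
\le\sum_iw_i\delta_i(w)\left(\frac{w_i}{w_i'}\right)^q .
\]
\end{lemma}

\begin{proof}
Write $V=V(w)$, $V'=V(w')$ and $\tau_i=w_i/w_i'$. Put
\[
Z_i=\sqrt{w_i}\,X_iM(w)^{-1}K,\qquad Z_i'=\sqrt{w_i'}\,X_iM(w')^{-1}K .
\]
Then $\sum_iZ_i^TZ_i=V$ and
$\sum_i(Z_i')^TZ_i'=\sum_i\sqrt{\tau_i}\,Z_i^TZ_i'=V'$. Hence
\[
0\preceq\sum_i(\sqrt{\tau_i}Z_i-Z_i')^T(\sqrt{\tau_i}Z_i-Z_i')=\tilde V-V',
\qquad\text{where }\tilde V=\sum_i\tau_iZ_i^TZ_i .
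\]
So the left side of the asserted inequality, which equals $(\Psi(V')/\Psi(V))^q$,
is at most $(\Psi(\tilde V)/\Psi(V))^q$. By \eqref{eq:sens},
\[
\tr(V^{p-1}Z_i^TZ_i)=w_i\delta_i(w)\tr V^p .
\]
If $p\le1$, the lemma now follows from Proposition~\ref{prop:known}(c).

Let $p>1$. Stack the $Z_i$ into one matrix $Z$, and let $\Theta$ be the diagonal
matrix with entry $\tau_i$ in the rows of $Z_i$. Then $V=Z^TZ$,
$\tilde V=Z^T\Theta Z$ and $(ZZ^T)^p=ZV^{p-1}Z^T$. By \eqref{eq:lt},
\[
\tr\tilde V^p=\tr\big[(\Theta^{1/2}ZZ^T\Theta^{1/2})^p\big]
\le\tr\left(\Theta^pZV^{p-1}Z^T\right)
=\tr V^p\sum_i\tau_i^pw_i\delta_i(w).
\]
Since $(\Psi(\tilde V)/\Psi(V))^p=\tr\tilde V^p/\tr V^p$, the proof is complete.
\end{proof}

\subsection{A result on weighted least squares}
\label{app:wls}

Let $U$ be a nonempty affine subspace of a product of $n$ finite dimensional real
inner product spaces, and let $\mathcal D=U-U$. A point of $U$ is written
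$u=(u_1,\dots,u_n)$, and $u_S$ is its restriction to a set $S$ of indices. For a
positive vector $w$, let $u(w)$ be the minimizer of $\sum_iw_i\|u_i\|^2$ over $U$.
It satisfies
\begin{equation}
\label{eq:normal}
\sum_iw_i\langle u_i(w),d_i\rangle=0\quad\text{for all }d\in\mathcal D .
\end{equation}

Call a sequence of positive vectors $w^k$ \emph{layered} if each ratio
$w_i^k/w_j^k$ has a limit in $[0,\infty]$. Every sequence has a layered
subsequence. A layered sequence divides the indices into \emph{layers}
$B_1,B_2,\dots$. Within a layer the ratios have finite positive limits, and
$w_j^k/w_i^k\to0$ if $j$ lies in a later layer than $i$. Put
\[
B_{<t}=B_1\cup\dots\cup B_{t-1},\qquad
\omega_i=\lim_k\frac{w_i^k}{\sum_{j\in B_t}w_j^k}>0\quad(i\in B_t).
\]

The following lemma is our version of the passage to the boundary in
\citet{wangroy}. Part (a) goes back to \citet{dikin}, \citet{stewart} and
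\citet{todd}. The limit in part (b) is a layered least squares solution in the
sense of \citet{vavasis}.

\begin{lemma}
\label{lem:limit}
(a) The points $u(w)$, for $w$ positive, form a bounded set.

(b) Along a layered sequence, $u(w^k)$ converges to a point $u\in U$. If $v\in U$
agrees with $u$ on $B_{<t}$, then
\begin{align}
\sum_{i\in B_t}\omega_i\langle u_i,v_i\rangle&=\sum_{i\in B_t}\omega_i\|u_i\|^2,
\label{eq:layer}\\
\sum_{i\in B_t}\omega_i\|v_i\|^2&=\sum_{i\in B_t}\omega_i\|u_i\|^2
+\sum_{i\in B_t}\omega_i\|v_i-u_i\|^2 .
\label{eq:pyth}
\end{align}
The restriction of $u$ to $B_1\cup\dots\cup B_t$ is determined by these layers and
the numbers $\omega_i$ on them.
\end{lemma}

\begin{proof}
(a) Otherwise there is a layered sequence along which $\|u(w^k)\|\to\infty$ and
$u(w^k)/\|u(w^k)\|$ converges to a unit vector $d$. This vector lies in
$\mathcal D$. Let $B_t$ be the first layer on which $d$ is not zero. Divide
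\eqref{eq:normal} by $\|u(w^k)\|\sum_{j\in B_t}w_j^k$ and let $k\to\infty$. We
obtain $\sum_{i\in B_t}\omega_i\|d_i\|^2=0$, a contradiction.

(b) Let $u$ be a limit point of $u(w^k)$. Take $d=v-u$ in \eqref{eq:normal}, divide
by $\sum_{j\in B_t}w_j^k$ and pass to the limit. The earlier layers contribute
nothing and, by (a), the later layers contribute $o(1)$. This gives
\eqref{eq:layer}, and \eqref{eq:pyth} follows. By \eqref{eq:pyth}, $u_{B_t}$ is the
unique minimizer of $\sum_{i\in B_t}\omega_i\|v_i\|^2$ among the restrictions to
$B_t$ of those $v\in U$ that agree with $u$ on $B_{<t}$. Induction on $t$ proves
the last assertion, and shows that there is only one limit point.
\end{proof}

Call $u^*\in U$ a \emph{strict point} of $U$ if every other $v\in U$ satisfies
\begin{equation}
\label{eq:strict}
\max\{\|v_i\|:v_i\ne u_i^*\}>\max\{\|u_i^*\|:v_i\ne u_i^*\}.
\end{equation}
There is at most one such point, and it minimizes $\max_i\|u_i\|$ over $U$. It is
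the strict Chebyshev approximation of \citet{rice}.

\begin{proposition}
\label{prop:core}
Let $f:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with
$y/f(y)$ strictly increasing on $(0,\infty)$. Let $w^k$ be positive vectors and put
$u^k=u(w^k)$. Suppose that $w^{k+1}$ is proportional to the vector with components
$a_i^kw_i^k$, where $a_i^k>0$ and, for some $\gamma>0$,
\[
a_i^k-f(\|u_i^k\|^2)\to0,\qquad a_i^k\ge\gamma\|u_i^k\| .
\]
Then $U$ has a strict point $u^*$, and $u^k\to u^*$.
\end{proposition}

\begin{proof}
Rescaling $w^k$ does not change $u^k$, so we may assume that
$w_i^{k+1}=a_i^kw_i^k$. By Lemma~\ref{lem:limit}(a), the $u_i^k$ and the $a_i^k$
are bounded. Let $\sigma_k$ be a permutation that puts the weights in nonincreasing
order, and write $W_l^k=w^k_{\sigma_k(l)}$.

Call a subsequence \emph{regular} if, along it, both $w^k$ and $w^{k+1}$ are
layered and both $\sigma_k$ and $\sigma_{k+1}$ are constant. Every subsequence
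contains a regular one. For a regular subsequence, $\sigma$, $B_t$, $\omega$ and
$u$ denote the permutation, layers, limiting weights and limit point of $w^k$. The
same symbols with primes refer to $w^{k+1}$. Each layer occupies consecutive
positions in the ordering $\sigma$. We call $B_t$ \emph{flat with height $r$} if
$\|u_i\|^2=r$ for all $i\in B_t$. Two observations will be used repeatedly.
\begin{enumerate}
\item[(O1)] Suppose that $B_t$ is flat with height $r$. By \eqref{eq:pyth}, any
$v\in U$ that agrees with $u$ on $B_{<t}$ but not on $B_t$ has
$\max_{i\in B_t}\|v_i\|^2>r$. Hence, if $B_1,\dots,B_t$ are all flat, the
restriction of $u$ to their union is determined by the sets $B_1,\dots,B_t$ alone.
In that case their heights belong to a finite set $R$ that depends only on $U$.
\item[(O2)] Suppose that $B_1,\dots,B_t$ are flat and that $f$ is positive at each
of their heights. On each of these layers the multipliers $a_i^k$ tend to a common
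positive number, and all other multipliers are bounded. So
$B_1'=B_1,\dots,B_t'=B_t$, and $\omega'=\omega$ on these layers. By
Lemma~\ref{lem:limit}(b), $u'=u$ on them as well.
\end{enumerate}

\medskip
\noindent\textbf{Step 1: the layers become flat, from the heaviest down.}
For $0\le j\le n$ consider the following statement, which is vacuous for $j=0$.
\begin{enumerate}
\item[(H$_j$)] There are numbers $r_1,\dots,r_j$ with $f(r_l)>0$ such that, along
every regular subsequence and for every $l\le j$, the layer containing $\sigma(l)$
is flat with height $r_l$.
\end{enumerate}
Assume (H$_j$) for some $j<n$, and define
\[
F^k=\frac{\sum_{l>j}W_l^k\,\|u^k_{\sigma_k(l)}\|^2}{\sum_{l>j}W_l^k}.
\]
Along a regular subsequence, $F^k$ and $F^{k+1}$ have limits $F$ and $F'$. Let
$B_t$ be the layer containing $\sigma(j+1)$. The layers before it are flat, by
(H$_j$). We claim that
\begin{equation}
\label{eq:claim}
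F'\ge F,\quad\text{and if $F'=F$ then $B_t$ is flat with height $F\in R$.}
\end{equation}

If $j\ge1$ and $\sigma(j)\in B_t$, then $B_t$ is flat with height $r_j$, and (O2)
gives $F=F'=r_j$. So \eqref{eq:claim} holds by (O1).

Otherwise $B_{<t}=\{\sigma(1),\dots,\sigma(j)\}$. By (O2) this set also equals
$\{\sigma'(1),\dots,\sigma'(j)\}$, and $u'=u$ on it. Put $y_i=\|u_i\|^2$. With all
sums taken over $B_t$, we have $F=\sum\omega_iy_i$. If $F=0$, then $B_t$ is flat
and \eqref{eq:claim} is immediate. If $F>0$, then $\sum\omega_if(y_i)>0$. The later
layers therefore remain negligible after the update, and
\[
F'=\frac{\sum\omega_if(y_i)\|u_i'\|^2}{\sum\omega_if(y_i)} .
\]
Let $g(y)=y/f(y)$, extended continuously to $0$. We use \eqref{eq:layer} with
$v=u'$, then the Cauchy--Schwarz inequality, and then Lemma~\ref{lem:cheb} with
$q=1$:
\begin{align*}
F^2=\Big(\sum\omega_i\langle u_i,u_i'\rangle\Big)^2
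&\le\sum\omega_ig(y_i)\,\sum\omega_if(y_i)\|u_i'\|^2\\
&=F'\sum\omega_ig(y_i)\sum\omega_if(y_i)\ \le\ F'F .
\end{align*}
Thus $F'\ge F$. If $F'=F$, equality holds in Lemma~\ref{lem:cheb}, so $B_t$ is
flat, and $F\in R$ by (O1). This proves \eqref{eq:claim}.

We deduce that the bounded sequence $F^k$ converges, by a standard argument for
Lyapunov functions with few critical values \citep[compare][Section 6]{benaim}. If
it did not, we could choose $b\notin R$ strictly between its lower and upper
limits. Then $F^k\ge b>F^{k+1}$ for infinitely many $k$. Along a regular
subsequence of these, $F\ge b\ge F'$. Now \eqref{eq:claim} forces $F=F'=b\in R$, a
contradiction.

Let $r_{j+1}=\lim_kF^k$. By \eqref{eq:claim}, along every regular subsequence the
layer containing $\sigma(j+1)$ is flat with height $r_{j+1}$. So (H$_{j+1}$) holds
unless $f(r_{j+1})=0$. The induction therefore ends at some $J\le n$ for which
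(H$_J$) holds and either $J=n$, or the layer containing $\sigma(J+1)$ is always
flat with height $0$ and $f(0)=0$. In both cases $\{\sigma(1),\dots,\sigma(J)\}$ is
a union of layers.

\medskip
\noindent\textbf{Step 2: the heights are ordered.}
By (O2), along every regular subsequence, and hence along the whole sequence,
\[
W_l^{k+1}/W_l^k\to f(r_l)>0\qquad(l\le J).
\]
Since $W_{l+1}^k\le W_l^k$ for all $k$, this forces $f(r_{l+1})\le f(r_l)$ for
$l<J$. Thus
\begin{equation}
\label{eq:order}
r_1\ge r_2\ge\dots\ge r_J .
\end{equation}
By (O2) again, no regular subsequence consists of times at which the set
$\{\sigma_k(1),\dots,\sigma_k(J)\}$ changes. So this set equals a fixed set $T$ for
all large $k$. Let $N$ be its complement.

If $J<n$, then $W_{J+1}^k=\max_{i\in N}w_i^k$ for large $k$. Along a regular
subsequence, the multipliers tend to $f(0)=0$ on the first layer in $N$, and the
weights of the later layers are negligible. Therefore
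\begin{equation}
\label{eq:super}
W_{J+1}^{k+1}/W_{J+1}^k\to0 .
\end{equation}

\medskip
\noindent\textbf{Step 3: convergence on $T$.}
Let $u$ be the limit along a regular subsequence, and let $v\in U$ with
$v_T\ne u_T$. Let $B_t\subset T$ be the first layer on which $u$ and $v$ differ,
and let $r$ be its height. By (O1), $\|v_i\|^2>r$ for some $i\in B_t$, and then
$v_i\ne u_i$. By \eqref{eq:order}, $\|u_i\|^2\le r$ at every $i\in T$ where $u$ and
$v$ differ. Hence $u_T$ is the strict point of the affine space $\{v_T:v\in U\}$.
We denote it by $u_T^*$. It does not depend on the subsequence, so
$u_T^k\to u_T^*$. If $J=n$, the proof is complete.

\medskip
\noindent\textbf{Step 4: convergence on $N$.}
Let $J<n$ and put $U'=\{v\in U:v_T=u_T^*\}$, with $U'=U$ if $T$ is empty. This set
contains every limit point of $u^k$. Call $S\subset N$ \emph{null} if some
$v\in U'$ vanishes on $S$. The empty set is null, and so is any subset of a null
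set. Along a regular subsequence the following holds.
\begin{enumerate}
\item[(O3)] If $P$ is the union of the first few layers in $N$ and $P$ is null,
then $u_P=0$.
\end{enumerate}
Indeed, let $v\in U'$ vanish on $P$. If $u$ and $v$ differed on $P$, then on the
first layer where they differ the left side of \eqref{eq:pyth} would be zero and
the right side positive.

We claim that $N$ is null. Suppose not, and define
\[
\mu_k=\max_{S\subset N,\ S\text{ not null}}\ \min_{i\in S}w_i^k .
\]
Then $\{i\in N:w_i^k>\mu_k\}$ is null and $\{i\in N:w_i^k\ge\mu_k\}$ is not. For
large $k$ we have $0<\mu_k\le W_{J+1}^k$, so \eqref{eq:super} gives
$\mu_k^{1/k}\to0$. Hence $\mu_{k+1}/\mu_k\to0$ along some subsequence. We may take
it to be regular. We may also assume that, along it, $\mu_k=w_{i_0}^k$ for a fixed
$i_0\in N$, and that the null set $S=\{i\in N:w_i^{k+1}>\mu_{k+1}\}$ is fixed.

Let $B_t$ be the layer containing $i_0$, and put $P=N\cap B_{<t}$. For large $k$,
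\[
P\subset\{i\in N:w_i^k>\mu_k\},\qquad
\{i\in N:w_i^k\ge\mu_k\}\subset P\cup B_t .
\]
So $P$ is null and $P\cup B_t$ is not. By (O3), $u_P=0$. Since $u\in U'$, it
follows that $u_{B_t}\ne0$. Choose $v\in U'$ that vanishes on $S$. The vector
$d=u-v\in\mathcal D$ vanishes on $T$, so \eqref{eq:normal} gives
\[
\sum_{i\in N\setminus P}w_i^k\langle u_i^k,u_i\rangle
=\sum_{i\in N\setminus S}w_i^k\langle u_i^k,v_i\rangle .
\]
Divided by $\mu_k$, the left side tends to
$\omega_{i_0}^{-1}\sum_{i\in B_t}\omega_i\|u_i\|^2>0$. On the right side, every
$i\in N\setminus S$ satisfies
\[
w_i^k\|u_i^k\|\le\gamma^{-1}w_i^{k+1}\le\gamma^{-1}\mu_{k+1}=o(\mu_k).
\]
This is a contradiction, so $N$ is null.

By (O3) with $P=N$, every limit point of $u^k$ vanishes on $N$. Thus
$u^k\to u^*=(u_T^*,0)$. It remains to check \eqref{eq:strict}. If $v_T\ne u_T^*$,
it follows from Step 3, because $u_N^*=0$. If $v_T=u_T^*$ and $v\ne u^*$, its left
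side is positive and its right side is zero.
\end{proof}

\begin{remark}
Let $U$ be the set of residual vectors of a discrete linear approximation problem,
and take $a_i^k=\|u_i^k\|^\beta$ with $0<\beta\le1$. This is the algorithm of
\citet{lawson} for Chebyshev approximation, whose convergence is usually proved
under the Haar condition; see \citet{ellacott} for complex data and \citet{zhang}
for recent work on the exponent. Proposition~\ref{prop:core}, with
$f(y)=y^{\beta/2}$, applies to complex and vector valued data without that
condition. If no weight vanishes, the residuals converge to those of the strict
best approximation.
\end{remark}

\subsection{Vanishing weights}
\label{app:zero}

If $\delta_i$ is identically zero, the $i$th experiment has no effect on the
criterion and can be deleted. We assume that this has been done.

\begin{proposition}
Let $f(y)=y^\lambda$ and $\varepsilon_k=0$. For every $\lambda<1/(1+q)$, and for
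all but at most $n$ other values of $\lambda$, the weights remain positive for
Lebesgue almost every starting design.
\end{proposition}

\begin{proof}
The functions $\delta_i$ are real analytic on $(0,\infty)^n$, so the open set $O$
on which they are all positive has a complement of measure zero. Up to
normalization, the algorithm iterates the map with components
$\mathcal T_i(w)=w_i\delta_i(w)^\lambda$. Let $H$ be the Hessian of
$\log\phi(C(w))$ and put $\Omega=\diag(w)$. On $O$, the Jacobian determinant of
$\mathcal T$ is a positive multiple of
\[
h(w,\lambda)=\det\left(\diag(w_i\delta_i)+\lambda\,\Omega H\Omega\right).
\]
Fix $w\in O$. Then $h(w,\cdot)$ is a polynomial of degree at most $n$ that is
positive at $0$, so it has at most $n$ roots. To locate them, apply
Lemma~\ref{lem:compare} with $w_i'=w_i(1+xz_i)$, where $z\in\R^n$ and $x$ is near
$0$:
\[
\log\phi(C(w'))-\log\phi(C(w))\ge-\frac1q\log\sum_iw_i\delta_i(1+xz_i)^{-q}.
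\]
The two sides agree at $x=0$. Comparing second derivatives there gives
$z^T\Omega H\Omega z\ge-(1+q)\sum_iw_i\delta_iz_i^2$. Hence $h(w,\lambda)>0$ for
$0<\lambda<1/(1+q)$.

If $\lambda$ is not one of these roots, the analytic function $h(\cdot,\lambda)$ is
nonzero almost everywhere. By the inverse function theorem, preimages under
$\mathcal T$ of sets of measure zero then have measure zero. So the set of $w$
having some iterate outside $O$ has measure zero. This set is a cone, and therefore
it also has measure zero within the simplex.
\end{proof}

\end{document}
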